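\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\begin{center}
{\bf\Large Comment on spontaneously broken scale invariance:\\[2mm]
minimal fields of canonical dimensionality remain free}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

Weinberg showed \cite{Weinberg} that a minimal field, that is, a field in
the Lorentz representation $(j,0)$ or $(0,j)$, obeys the free wave equation
if its dimension is $j+1$ and the vacuum is scale invariant. Monin and
Shaposhnikov \cite{MS} pointed out that the proof fails when the symmetry is
spontaneously broken, and described an effective theory in which such fields
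interact. This leaves open whether the exception can occur in a theory valid
at all distances. In this note we prove that it cannot. Weinberg's conclusion
holds in every four-dimensional Wightman theory with a local dilatation
current, whether or not the vacuum is invariant. The reason is that a broken
vacuum always has an unbroken one as its short-distance limit, and that no
field is lost in this limit. We use neither a Lagrangian nor an operator
product expansion, and we do not assume an ultraviolet fixed point.

Let us first recall the unbroken case, in spectral form. The two-point
function $\la\psi(x)\psi^\dagger(0)\ra$ of a minimal field has the Fourier
transform $\theta(p^0)\rho(p^2)\Pi_j(p)$. Here $\Pi_j$ is a fixed matrix of
homogeneous polynomials of degree $2j$, and $\rho$ is a positive measure on
$[0,\infty)$. (For $j=0$ the two-point function may also contain a constant.)
If $\psi$ has dimension $\Delta$ and the vacuum is invariant, then
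\begin{equation}
\rho([0,s])=\mathrm{const}\cdot s^{\Delta-j-1},\qquad s>0 .
\label{KL}
\end{equation}
For $\Delta=j+1$ the measure is concentrated at $s=0$, and for $\Delta<j+1$
it is zero. A local field that annihilates the vacuum vanishes, by the
Reeh--Schlieder theorem \cite{SW}. Hence $\Box\psi=0$ in the first case and
$\p_\mu\psi=0$ in the second. The related theorems on massless particles
\cite{BF,Tanimoto} also assume an invariant vacuum.

In the broken phase, as stressed in \cite{MS}, homogeneity is replaced by a
relation between different vacua. If they are labeled by an order parameter
$v$ of dimension one, it reads
\begin{equation}
\lambda^{n\Delta}\la v|\psi(\lambda x_1)\dots\psi(\lambda x_n)|v\ra
=\la\lambda v|\psi(x_1)\dots\psi(x_n)|\lambda v\ra ,
\label{family}
\end{equation}
which allows $\rho$ to contain any function of $s/v^2$. One would like to
send $v$ to zero, but two things could go wrong. The correlators could
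diverge, as the logarithms of perturbation theory do. Or $\Box\psi$ could
vanish at $v=0$ only. Studies of moduli spaces in conformal theories
\cite{KS,CRS} exclude both possibilities by hypothesis: they start from a
symmetric vacuum and use its operator algebra in the broken one. General
constructions of scaling limits \cite{BV,BDM} (see also \cite{Roberts}) use
limit points or means, and do not tie the normalization of a field to the
dimension in its Ward identity. We will exclude both possibilities using only
locality and positivity.

Our assumptions are the Wightman axioms \cite{SW}, in signature $(+,-,-,-)$.
The fields are tempered distributions acting on a positive Hilbert space, lie
in finite-dimensional Lorentz representations, and obey normal spacelike
commutation relations. The energy is positive, and the vacuum $\Omega$ is
Poincar\'e invariant, cyclic and unique in its Hilbert space. By scale
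invariance we mean the existence of a conserved current of the standard form
\cite{Polchinski},
\begin{equation}
j_\mu=x^\nu T_{\mu\nu}-V_\mu,\qquad T_{\mu\nu}=T_{\nu\mu},\qquad
\p^\mu T_{\mu\nu}=0,\qquad T^\mu{}_\mu=\p^\mu V_\mu ,
\label{current}
\end{equation}
where $T_{\mu\nu}$ and $V_\mu$ are Hermitian fields of the theory. For a
local operator $A$ we put $\delta A=i[Q,A]$. Here $Q$ is $j_0$ smoothly
averaged over a finite time interval and integrated over space with a smooth
cutoff equal to one on a large enough ball. A field has dimension
$\Delta\in\mathbb R$ if
\begin{equation}
\delta\psi(x)=(x^\mu\p_\mu+\Delta)\psi(x).
\label{Ward}
\end{equation}
Its adjoint and its derivatives then have definite dimensions too. We do not
need $T_{\mu\nu}$ or $V_\mu$ to obey (\ref{Ward}), and we do not assume
$\la\delta A\ra=0$. Under these assumptions we prove the following.

\begin{itemize}
\item[(A)] {\it For any fields of definite dimension the correlators
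\begin{equation}
W_\lambda(x_1,\dots,x_n)=\lambda^{\Delta_1+\dots+\Delta_n}
\la\psi_1(\lambda x_1)\dots\psi_n(\lambda x_n)\ra
\label{Wlambda}
\end{equation}
converge as tempered distributions when $\lambda\to0$. The error is
$O(\lambda)$ on products of compactly supported test functions. The limits
define a Wightman theory whose vacuum is unique and scale invariant.}

\item[(B)] {\it A field of definite dimension vanishes in the limit theory
only if it vanishes in the original one.}

\item[(C)] {\it A minimal field with $\Delta=j+1$ obeys $\Box\psi=0$. A
minimal field with $\Delta<j+1$ is a multiple of the identity.}
\end{itemize}

These statements follow from two bounds on how strongly the symmetry can be
broken in a small region. Let $\cP_r$ be the algebra of polynomials in fields
of definite dimension, smeared with test functions supported in
$|t|+|\bx|<r$. Let $f$ be the dilaton decay constant, defined in (\ref{f})
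below. Then for Hermitian $A\in\cP_r$
\begin{equation}
|\la\delta A\ra|\le\sqrt2\,\pi f r\,\|(A-\la A\ra)\Omega\| ,
\label{I}
\end{equation}
and the constant is optimal. For $Z=X^\dagger X$ with $X\in\cP_r$, and for
any $0<\eps<1$,
\begin{equation}
|\la\delta Z\ra|\le C_\eps\, f r\,\la Z\ra^{1-\eps}\,\|Z\Omega\|^{\eps},
\label{II}
\end{equation}
where $C_\eps$ depends on $\eps$ only. The first bound controls the running
of an $n$-point function by a $2n$-point function, so it does not close. In
the second the higher correlator enters with an arbitrarily small power, and
temperedness is enough to control it. We derive (\ref{I}), then (\ref{II}),
and then (A)--(C).

\medskip

Let us start with the fact that each mass contributes to a vacuum commutator
in a local way. This is a known consequence of the Jost--Lehmann--Dyson
representation \cite{AHR,ES}, and we include a short proof. Let $B$ be a Bose
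field and $A\in\cP_r$. Since $A\Omega$ is in the domain of all powers of the
Hamiltonian $H$,
\begin{equation}
u(x)=\la[B(x),A]\ra=\int e^{-ipx}\,d\tilde u(p),
\end{equation}
where $\tilde u$ is a complex measure on $p^2\ge0$ with finite moments of all
orders. It has no atom at $p=0$, because the vacuum cancels in the
commutator. The smooth function
\begin{equation}
U(x,z)=\int e^{-ipx}\cos\big(z\sqrt{p^2}\big)\,d\tilde u(p)
\end{equation}
is even in $z$ and solves $\Box U=\p_z^2U$. We claim that, like $u$,
\begin{equation}
U(x,z)=0\quad\text{for }|\bx|\ge|t|+r\text{ and all }z .
\label{local}
\end{equation}
It is enough to consider a wedge $t=\xi\sinh\eta$,
$\mathbf n\cdot\bx-r=\xi\cosh\eta$, $\xi>0$, with $\mathbf n$ a unit vector.
In the wedge $U=\p_zU=0$ at $z=0$, so $\theta(z)U$ is also a solution there.
Take nonnegative, compactly supported bump functions $b_1,b_2$ and consider
the surfaces
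\[
z=\tau\, b_1(\xi,\bx_\perp)\,b_2(\eta/L)-1,\qquad 0\le\tau\le\tau_0 .
\]
For fixed $\tau_0$ and large $L$ their normals are spacelike. They can be
chosen to sweep through any given point with $z>0$. If that point were in the
support of $\theta(z)U$, compactness would give a first surface touching the
support. This contradicts Holmgren's theorem, by which a solution vanishing on
one side of a noncharacteristic surface vanishes near it
\cite[Theorem 8.6.5]{Hormander}. Thus (\ref{local}) holds.

We apply this to $T_{\mu\nu}$ and $V_\mu$. The resulting functions
$U_{\mu\nu}$ and $U_\mu$ obey the linear relations in (\ref{current}) for each
$z$. Therefore
\begin{equation}
q(z)=\int d^3x\,\big(x^\nu U_{0\nu}-U_0\big)
\label{q}
\end{equation}
does not depend on $t$, and $\la\delta A\ra=iq(0)$. Since
$\p^\nu U_{0\nu}=0$, the integrand itself solves the five-dimensional wave
equation. Integrating that equation over space gives $q''(z)=0$, and since $q$
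is even it is constant. We may thus average (\ref{q}) over $0\le z\le z_0$ and
let $z_0\to\infty$. By dominated convergence this replaces each $U$ by the
contribution of the cone $p^2=0$, which still has the support (\ref{local}).
This is Goldstone's theorem for the current (\ref{current}); compare
\cite{ES,Ferrari}.

Let $E_0$ project on the states with $p^2=0$, $p\ne0$. On this orbit the joint
two-point function of $T_{\mu\nu}$ and $V_\mu$ is a positive semidefinite form
in the indices, invariant under the little group of $p$. On the quotient by
the kernel of the form, null rotations are both unitary and unipotent, hence
trivial. So only the tensors invariant under null rotations can occur. These
are $p_\mu p_\nu$, $\eta_{\mu\nu}$ and $p_\mu$, and conservation removes
$\eta_{\mu\nu}$. It follows that
\begin{equation}
E_0T_{\mu\nu}(x)\Omega=\p_\mu\p_\nu\sigma_T(x),\qquad
E_0V_\mu(x)\Omega=\p_\mu\sigma_V(x).
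\end{equation}
Here $\sigma_T$ and $\sigma_V$ are vector-valued distributions. By Lorentz
invariance their scalar products are multiples of the free massless two-point
function $D(x-y)$. We define the dilaton state and $f\ge0$ by
\begin{equation}
\sigma=-3\sigma_T-\sigma_V,\qquad
\big(\sigma(x),\sigma(y)\big)=f^2D(x-y).
\label{f}
\end{equation}
For $V_\mu=0$ this is the usual normalization
$\la0|T_{\mu\nu}(0)|p\ra=\frac13fp_\mu p_\nu$.

Now let $A$ be Hermitian and put
\begin{equation}
\varphi(x)=\big(\sigma(x),A\Omega\big)-\big(A\Omega,\sigma(x)\big).
\label{phi}
\end{equation}
Define $\varphi_T$ and $\varphi_V$ in the same way. These are smooth solutions
of the wave equation, and they tend to zero at spatial infinity by the
Riemann--Lebesgue lemma. We have shown that $\p_\mu\p_\nu\varphi_T$ and
$\p_\mu\varphi_V$ vanish in the connected region $|\bx|>|t|+r$. Hence
$\varphi_T$ and $\varphi_V$ vanish there too. An integration by parts in
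(\ref{q}) at $t=0$ then gives $q=\int d^3x\,\p_t\varphi$.

This can be expressed on the time axis. By Kirchhoff's formula
\[
\varphi(t)\equiv\varphi(t,\mathbf 0)=\p_t\big(tM_0(|t|)\big)+tM_1(|t|),
\]
where $M_0$ and $M_1$ are the spherical means of $\varphi$ and $\p_t\varphi$
at $t=0$. The first term is even in $t$. We obtain
\begin{equation}
\varphi(t)=0\ \text{ for }|t|\ge r,\qquad
\la\delta A\ra=2\pi i\int dt\;t\,\varphi(t).
\label{soft}
\end{equation}
For real $\alpha$ write $\sigma[\alpha]=\int dt\,\alpha(t)\sigma(t,\mathbf0)$
and $\hat\alpha(k)=\int dt\,e^{ikt}\alpha(t)$. From (\ref{f}) and (\ref{phi}),
\begin{equation}
\|\sigma[\alpha]\|^2=\frac{f^2}{4\pi^2}\int_0^\infty\! dk\,k\,|\hat\alpha(k)|^2,
\qquad
\Big|\int dt\,\alpha\varphi\Big|\le2\,\|\sigma[\alpha]\|\,\|(A-\la A\ra)\Omega\| .
\label{CS}
\end{equation}
By continuity this holds for all real $\alpha$ in the Sobolev space $H^{1/2}$.
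We take
\begin{equation}
\alpha(t)=2\pi r\int_0^\infty\frac{dk}{k}\,J_1(kr)\sin kt ,
\end{equation}
which equals $2\pi t$ for $|t|\le r$. It has
$|\hat\alpha(k)|=2\pi^2r|J_1(kr)/k|$. Since
$\int_0^\infty J_1(k)^2dk/k=\frac12$, we get
$\|\sigma[\alpha]\|=\pi fr/\sqrt2$, and (\ref{I}) follows.

To see that the constant is optimal, take a free massless field $\chi$ with
$\la\chi\ra=v>0$ and its improved stress tensor, so that $f=v$. The operator
$A=\int_{-r}^rdt\,\sqrt{r^2-t^2}\,\chi(t,\mathbf0)$ has
$\la\delta A\ra=\pi vr^2/2$ and variance $r^2/8$. It saturates (\ref{I}), and
both numbers are limits of those for elements of $\cP_r$. One can read
(\ref{I}) as a bound $2\pi^2f^2r^2$ on the Fisher information about $\ln v$
that these observables carry. A relation between Fisher information and
Goldstone bosons was derived, at leading order in the effective theory, in
\cite{CG}.

\medskip

We turn to the bound (\ref{II}). The idea is that a suitable dilaton state can
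be created by an operator that commutes with $X$ and has Gaussian moments, so
that the Schwarz inequality can be replaced by H\"older's. Both properties of
asymptotic massless fields are due to Buchholz \cite{Buchholz}, who worked
with bounded observables. We prove the version needed here directly for
Wightman fields.

If $\la Z\ra=0$, then $Z\Omega=0$ and (\ref{II}) follows from (\ref{I}).
Otherwise put
\begin{equation}
\kappa=\|Z\Omega\|/\la Z\ra\ge1 .
\end{equation}
Fix $m\ge2$, a power of two, and set $N=6m+1$. Let $\beta$ be a real test
function, compactly supported in $t<-r$, whose moments of orders $0,\dots,N+1$
vanish. We will show that
\begin{equation}
\big|\big(\sigma[\beta],Z\Omega\big)\big|\le
\sqrt m\;\|\sigma[\beta]\|\,\la Z\ra\,\kappa^{1/m}.
\label{Gauss}
\end{equation}

The moment conditions allow us to write $\beta=2\pi\gamma^{(N+1)}$, where
$\gamma$ is a real test function with zero integral, compactly supported in
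$t<-r$. The Hermitian local field $\Sigma=-3T_{00}-\p_0V_0$ satisfies
$E_0\Sigma(x)\Omega=\p_t^2\sigma(x)$. We smear it over a large outgoing shell,
\begin{equation}
Y=\Sigma(y),\qquad
y(t,\bx)=\p_t^N\left[\frac1L\,h\Big(\frac{t-R}{L}\Big)
\frac{\gamma(t-|\bx|)}{|\bx|}\right].
\label{Y}
\end{equation}
Here $h$ is a real test function on $(0,1)$ with unit integral, and
$R,L\ge1$ in some fixed unit of length. On the support of $y$ we have
$|\bx|>|t|+r$, so $Y$ commutes with $X$ and $X^\dagger$. Therefore
$P\mapsto\la P(Y)Z\ra=(X\Omega,P(Y)X\Omega)$ is a positive functional on
polynomials. Repeated use of the Schwarz inequality gives
\begin{equation}
|\la YZ\ra|\le\la Z\ra^{1-1/m}\la Y^mZ\ra^{1/m}
\le\la Z\ra\,\kappa^{1/m}\,\la Y^{2m}\ra^{1/(2m)} .
\label{Holder}
\end{equation}
Since $(2m-1)!!\le m^m$, the bound (\ref{Gauss}) follows from (\ref{Holder}),
on letting $R\to\infty$ and then $L\to\infty$, once we know that
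\begin{align}
&\lim_{L\to\infty}\ \sup_R\,\|Y\Omega-\sigma[\beta]\|=0,
\label{one}\\
&\lim_{R\to\infty}\big[\la Y^{2m}\ra-(2m-1)!!\,\la Y^2\ra^m\big]=0
\quad\text{at fixed }L .
\label{CLT}
\end{align}

To prove (\ref{one}) we compute $\hat y(p)=\int d^4x\,e^{ipx}y(x)$. With
$k=|\mathbf p|$ and $\omega_\pm=p^0\pm k$,
\begin{equation}
\hat y(p)=(-ip^0)^N\,\frac{2\pi i}{k}
\Big[\hat\gamma(k)\,e^{i\omega_-R}\,\hat h(L\omega_-)
-\hat\gamma(-k)\,e^{i\omega_+R}\,\hat h(L\omega_+)\Big].
\end{equation}
The function $\hat\gamma(k)/k$ is smooth and rapidly decreasing. On the
spectrum $p^0\ge k$, the function $\hat y$ is therefore dominated by a rapidly
decreasing function independent of $R$ and $L$. As $L\to\infty$ it converges
at each $p$, uniformly in $R$. The limit is zero for $p^0>k$ and at $p=0$, and
is $2\pi i(-ik)^N\hat\gamma(k)/k$ on the light cone. Multiplied by the factor
$-k^2$ from $\p_t^2\sigma$, the last expression is $\hat\beta(k)$. Dominated
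convergence in the spectral measure of $\la\Sigma\Sigma\ra$ gives (\ref{one}).

Equation (\ref{CLT}) is a central limit theorem for the shell. In its proof
the constants may depend on $L$, $m$ and $\gamma$, but not on $R$. A real
smooth partition of unity in space, made of the lattice translates of one
compactly supported function, gives
\begin{equation}
Y=\frac1R\sum_{\ba}C_\ba ,
\end{equation}
where the sum runs over $O(R^2)$ lattice sites. Each $C_\ba$ is Hermitian. Up
to a translation it equals $\Sigma(\p_t^Ng)$, with $g$ in a fixed bounded
(hence precompact) set of compactly supported test functions. In particular
there is a $d_0$ such that the time translate $C_\ba(t)$ commutes with $C_\bb$
for $|t|\le|\ba-\bb|-d_0$. We need two properties of these operators.

The first is that $\|C_{\ba_1}\cdots C_{\ba_n}\Omega\|$ is bounded uniformly
in the sites. To see this, join the sites that lie within $d_0$ of each other.
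The product splits into commuting factors $\Pi_i$ of bounded diameter, and its
squared norm is $\la Z_1\cdots Z_l\ra$ with $Z_i=\Pi_i^\dagger\Pi_i$. Every
vacuum moment of a single $Z_i$ is uniformly bounded, by translation
invariance. It remains to iterate the inequality
$\la Z_1\cdots Z_l\ra^2\le\la Z_1^2\ra\la Z_2^2\cdots Z_l^2\ra$.

The second is a cluster estimate of a standard kind. Choose a real even test
function $a$ on $(-1,1)$ with $\int\hat a=1$, and let
$e(\omega)=\int_\omega^\infty\hat a$. This function decreases rapidly as
$\omega\to+\infty$ and satisfies $e(\omega)+e(-\omega)=1$. It is the Fourier
transform of a distribution supported in $(-1,1)$. Suppose that
$[B(t),B']=0$ for $|t|\le d$. Pairing the rescaled distribution with
$\la[B(t),B']\ra$ gives $\la B\,e(-dH)B'\ra=\la B'e(dH)B\ra$, and so
\begin{equation}
|\la BB'\ra|\le\|e(dH)B^\dagger\Omega\|\,\|B'\Omega\|
+\|e(dH)B\Omega\|\,\|B'^\dagger\Omega\| .
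\label{cluster}
\end{equation}
We use this with $B'$ a product of $C$'s and with two choices of $B$. For
$B=C_\ba$ the right-hand side is $O(d^{-N})$, because of the $N$ time
derivatives. For $B=C_\ba C_\bb-\la C_\ba C_\bb\ra$, with $|\ba-\bb|$ bounded,
it tends to zero uniformly as $d\to\infty$. Indeed, up to translations,
$B\Omega$ and $B^\dagger\Omega$ then lie in a precompact set orthogonal to
$\Omega$, and $e(dH)\to0$ strongly on the orthogonal complement of $\Omega$.

Let $G=\la C_{\ba_1}\cdots C_{\ba_{2m}}\ra$. Let $G_0$ be the corresponding
Wick sum of products of ordered two-point functions. The bracket in
(\ref{CLT}) is $R^{-2m}\sum(G-G_0)$. For each configuration of sites put
\[
d_*=\max_i\,\min_{i'\ne i}|\ba_i-\ba_{i'}| .
\]
An isolated factor can be moved to the left, so the first use of
(\ref{cluster}) shows that $G$ and $G_0$ are both $O((1+d_*)^{-N})$. If
$d_*\le d_1$, with $d_1\ge1$, join the sites that lie within $d_1$ of each
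other. Each group then has at least two members, so there are $l\le m$ groups.
The number of configurations with $l$ groups is $O(R^{2l}d_1^{6m})$. A sum
over dyadic ranges of $d_*$ shows that all configurations with $d_*>d_1$
contribute $O(d_1^{6m-N})=O(1/d_1)$, uniformly in $R$.

Among the configurations with $d_*\le d_1$, consider those with fewer than $m$
groups, or with two groups within a fixed distance $d$. There are
$O(R^{2m-2})$ of them, so they drop out as $R\to\infty$. The remaining ones
consist of $m$ pairs, mutually farther apart than $d$. By the two uses of
(\ref{cluster}), both $G$ and $G_0$ then approach the product of the $m$
two-point functions, uniformly as $d\to\infty$. Taking $R\to\infty$, then
$d\to\infty$, then $d_1\to\infty$, we obtain (\ref{CLT}). This completes the
proof of (\ref{Gauss}).

It remains to recover $\la\delta Z\ra$ from the states $\sigma[\beta]$. Take
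$A=Z$ in (\ref{phi}). The function $(\sigma(t,\mathbf0),Z\Omega)$ is the
positive-frequency part of $\varphi(t)$, and $\varphi$ is supported in
$[-r,r]$. Hence
\begin{equation}
\big(\sigma(t,\mathbf0),Z\Omega\big)
=\frac1{2\pi i}\int dt'\,\frac{\varphi(t')}{t-t'},\qquad|t|>r .
\label{Cauchy}
\end{equation}
Choose once and for all a real test function $b$ on $(-3,-2)$ with
\begin{equation}
\int dt\,t^n\,b(t)=0\quad(0\le n\le N+1),\qquad
\int dt\,\frac{b(t)}{t^{n+1}}=-4\pi^2\delta_{n1}\quad(0\le n\le m).
\end{equation}
This is possible because distinct powers of $t$ are linearly independent. For
$\ell\ge r$ put $\beta(t)=\ell\,b(t/\ell)$. Then
\begin{equation}
\int dt\,\frac{\beta(t)}{t-t'}
=-4\pi^2t'+\frac{t'^{\,m+1}}{\ell^m}\,\mathcal E(t'/\ell),
\end{equation}
where $\mathcal E$ is a fixed real analytic function on $(-2,2)$. Let $\zeta$
be a real test function on $(-\frac32,\frac32)$ equal to one on $[-1,1]$. From
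(\ref{soft}) and (\ref{Cauchy}),
\begin{equation}
\big(\sigma[\beta],Z\Omega\big)=\la\delta Z\ra
+\frac{r}{2\pi i}\Big(\frac r\ell\Big)^m\int dt\,\alpha_1(t/r)\,\varphi(t),
\label{split}
\end{equation}
with $\alpha_1(t)=t^{m+1}\mathcal E(tr/\ell)\zeta(t)$. For $\ell\ge r$ the
functions $\alpha_1$ form a bounded set of test functions. The norm in
(\ref{CS}) is unchanged when the argument of $\alpha$ is rescaled. We bound
the left-hand side of (\ref{split}) by (\ref{Gauss}) and the last term by
(\ref{CS}), and find
\begin{equation}
|\la\delta Z\ra|\le c_m\,f\,\la Z\ra
\left[\ell\,\kappa^{1/m}+r\Big(\frac r\ell\Big)^m\kappa\right],
\end{equation}
where $c_m$ depends only on $m$. The choice $\ell=r\kappa^{1/m}$ gives
$|\la\delta Z\ra|\le2c_mfr\la Z\ra\kappa^{2/m}$. For $m\ge2/\eps$ this is
(\ref{II}).

\medskip

We can now take the short-distance limit. For a polynomial $A\in\cP_r$, let
$A_\lambda\in\cP_{\lambda r}$ be obtained by replacing each field $\psi(x)$ in
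it by $\lambda^\Delta\psi(\lambda x)$. By (\ref{Ward}),
\begin{equation}
\lambda\frac{d}{d\lambda}\la A_\lambda\ra=\la\delta A_\lambda\ra .
\label{flow}
\end{equation}
Let $Z=X^\dagger X$ and $F(\lambda)=\la Z_\lambda\ra=\|X_\lambda\Omega\|^2$,
for $0<\lambda\le1$. Temperedness gives
$\|Z_\lambda\Omega\|\le c\lambda^{-K}$ for some $K>0$ that depends only on
$X$. From (\ref{II}) and (\ref{flow}),
\begin{equation}
|F'(\lambda)|\le c_\eps\,\lambda^{-K\eps}F(\lambda)^{1-\eps}.
\end{equation}
For $K\eps<1$ the power of $\lambda$ is integrable at zero. We integrate the
derivative of $(F+\vartheta)^\eps$ and let $\vartheta\to0^+$, which gives
\begin{equation}
|F(\lambda)^\eps-F(\lambda')^\eps|\le c'_\eps\,\lambda^{1-K\eps},
\qquad0<\lambda'<\lambda\le1 .
\label{key}
\end{equation}
Thus $\|X_\lambda\Omega\|$ stays bounded for every $X$. Now (\ref{I}) and
(\ref{flow}), applied to the Hermitian and anti-Hermitian parts of $A$, show
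that $d\la A_\lambda\ra/d\lambda$ is bounded. So $\la A_\lambda\ra$ converges
with error $O(\lambda)$, as stated in (A).

Let us check that the limit is a Wightman theory. By the uniform boundedness
principle, the forms $W_\lambda(h_1,\dots,h_n)$ with $\lambda\le1$ are bounded
by $c\prod_i\|h_i\|_{C^k}$, for some $c$ and $k$, when the $h_i$ are supported
in the unit ball. For supports in a ball of radius $R\ge1$ we use
$W_\lambda(Rx)=R^{-\Delta_1-\dots-\Delta_n}W_{\lambda R}(x)$. If
$\lambda R\le1$ the preceding bound applies, and if $1\le\lambda R\le R$ we
use the temperedness of the original theory. In both cases the constant grows
at most as a fixed power of $R$. By a partition of unity, the $W_\lambda$ are
then uniformly bounded by Schwartz seminorms, so they converge as tempered
distributions. Positivity, hermiticity, locality, Poincar\'e covariance and
the spectrum condition hold for each $\lambda$ and pass to the limit. The same
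rescaling identity shows that the limit is scale invariant.

For uniqueness of the vacuum we use the cluster bound of Araki, Hepp and
Ruelle \cite{AHR}. For $A,B\in\cP_r$ and a spatial translation with
$|\ba|>2r$, it reads\footnote{In this form it also follows from the argument
for (\ref{local}), applied to the graded commutator of $A(x)$ and $B$. For
each mass $M$ the Cauchy data are supported in $|\bx|\le2r$. Outside that ball
the positive-frequency part at $t=0$ is $i$ times the convolution of the time
derivative with the kernel of $(2\sqrt{\mathbf p^2+M^2})^{-1}$, and this
kernel lies between $0$ and $1/(4\pi^2\bx^2)$. The bracket in (\ref{AHR})
bounds the total variation in $M$ of the time derivative.}
\begin{equation}
|\la A(\ba)B\ra-\la A\ra\la B\ra|\le\frac{c\,r^3}{(|\ba|-2r)^2}
\Big[\|HA^\dagger\Omega\|\,\|B\Omega\|+\|HA\Omega\|\,\|B^\dagger\Omega\|\Big],
\label{AHR}
\end{equation}
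with a numerical constant $c$. Apply it to $A_\lambda$, $B_\lambda$ and
$\lambda\ba$. The prefactor is proportional to $\lambda$. The bracket is
$O(1/\lambda)$, since $[H,A_\lambda]=\lambda^{-1}[H,A]_\lambda$. The connected
correlators of the limit theory therefore decay at least as $|\ba|^{-2}$, and
its vacuum is unique. This proves (A).

Suppose next that a field component $J$ of dimension $\Delta$ vanishes in the
limit theory. Take $X=J(h)$, with $h$ compactly supported and $\int h=1$. Then
$F(\lambda')\to0$ as $\lambda'\to0$, and (\ref{key}) gives
$F(\lambda)=O(\lambda^{1/\eps-K})$. Since $\eps$ is arbitrarily small, $F$
vanishes faster than any power of $\lambda$. On the other hand
\begin{equation}
\lambda^{-2\Delta}F(\lambda)=\int|\hat h(\lambda p)|^2\,d\mu_J(p),
\end{equation}
where $\mu_J$ is the positive spectral measure of $\la J^\dagger J\ra$.
Fatou's lemma gives $\mu_J=0$. So $J$ annihilates the vacuum and vanishes,
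which proves (B).

Finally, (\ref{KL}) holds in the limit theory by (A). There $\Box\psi=0$ if
$\Delta=j+1$, and $\p_\mu\psi=0$ if $\Delta<j+1$. By (B) the same equations
hold in the broken vacuum. This proves (C). For a Hermitian scalar of
dimension one, $\psi-\la\psi\ra$ thus has a free massless two-point function.
By Pohlmeyer's theorem \cite{Pohlmeyer} all its correlators are then those of
a free field.

\medskip

Two examples show the role of the assumptions. Let $\phi_M$ be a free scalar
of mass $M$. The fields $\psi=\phi_M+M^{-1}\!:\!\phi_M^2\!:$ are Wightman
fields and satisfy (\ref{family}) with $v=M$ and $\Delta=1$, but they are not
free. So the relation between vacua cannot replace the local current.

In the second example the current is exact and temperedness fails. Take two
free massless scalars $\phi$ and $\chi=v+\tilde\chi$, so that $f=v$. Consider
the expansion of $\phi^2/\chi$,
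\begin{equation}
\psi=\sum_{n\ge0}\frac{(-1)^n}{v^{n+1}}\,O_n,\qquad
O_n=\;:\!\phi^2\tilde\chi^n\!: .
\end{equation}
Since $\delta O_n=(x^\mu\p_\mu+n+2)O_n+nvO_{n-1}$, this series satisfies
(\ref{Ward}) with $\Delta=1$ to all orders in $1/v$. It is local at each
order, and $\Box\psi\ne0$. Its two-point function is
$\sum_n2\,n!\,v^{-2n-2}D^{n+2}$, and $D^{n+2}$ has the spectral density
$s^n/[(16\pi^2)^{n+1}\,n!\,(n+1)!]$. The sum is
\begin{equation}
\rho(s)=\frac2s\left[\exp\frac{s}{(4\pi f)^2}-1\right].
\end{equation}
This is positive and finite at every energy. Above the scale $4\pi f$,
however, it grows too fast for $\psi$ to be smeared over a bounded region.
Thus (C) can fail at every order of an expansion in $1/f$, although it holds
in every Wightman theory with a dilatation current.

There is accordingly no conflict with the model of \cite{MS}, which is
presented there as an effective theory. It has the potential
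$\lambda_0(\phi^2-\zeta^2\chi^2)^2$, with a constant $\zeta$, and is quantized
with a subtraction scale that depends on $\chi$ \cite{Englert,SZ}. Such a
scheme can preserve the symmetry to all orders \cite{GM}, but it needs new
counterterms from two loops on \cite{ST}. Statement (C) gives a
nonperturbative obstruction that does not depend on the scheme. One
combination of $\phi$ and $\chi$ creates a massive particle, which a solution
of the massless wave equation cannot do. Hence no choice of regularization,
counterterms or additional heavy fields turns the model into a Wightman theory
with a current (\ref{current}) in which $\phi$ and $\chi$ are fields of
dimension one. Completions in which the same particles are created only by
fields of higher dimension are not excluded. This is what one expects on the
Coulomb branch of $\mathcal N=4$ super Yang--Mills theory.

To summarize, in a unitary local theory in four dimensions the invariance of
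the vacuum can be dropped from Weinberg's theorem, provided the symmetry has a
local current. The dimension in the Ward identity of a field is always its
true short-distance dimension, and a minimal field for which it is canonical
is free. Since positivity was used throughout, in a gauge theory these
statements concern gauge invariant fields and currents.

Spontaneously broken scale invariance has been proposed as an approach to the
hierarchy and cosmological constant problems \cite{SZ}. Our result shows that
any realization of this symmetry by a Wightman theory with a local current
comes with an unbroken vacuum, which governs its correlators at short
distances. The existence of such a vacuum, from which the moduli space
bootstrap \cite{KS,CRS} starts, is therefore not a separate assumption. We
have not addressed whether that vacuum is conformally invariant, or whether
the operator product expansion converges in the broken phase.

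\end{document}
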